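\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
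\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of irreducibility in tame covers of pure pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,P)$ be a strictly local purely $F$-regular pair. Carvajal-Rojas and St\"abler showed that in a connected cover of $X$ tamely ramified along $P$, the reduced preimage of $P$ is a prime divisor and again defines a purely $F$-regular pair. We give a short proof whose only input from ramification theory is Dedekind's formula for the different. We then derive the consequences for the tame fundamental group directly. Their description of this group needs a correction when the class of $P$ is not torsion; we prove the corrected statement and give a counterexample to the original one. The characteristic zero analog of the irreducibility theorem is included.
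\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS23}, Carvajal-Rojas and St\"abler extended Abhyankar's lemma to certain singular pairs. Their main theorem says that the boundary of such a pair stays irreducible in every tame cover. The purpose of this note is to prove that theorem by elementary means, in the following setting.

\begin{setup}\label{setup}
Let $(R,\m,k,K)$ be a noetherian henselian normal local domain of dimension at least $2$, with $k$ separably closed, which contains a field of characteristic $p\geq 0$. Let $P=V(\p)$ be a prime divisor on $X=\Spec R$, and let $Z\subset X$ be closed of codimension at least $2$. Put $X^\circ=X\smallsetminus Z$ and $U=X^\circ\smallsetminus P$.

A \emph{tame cover} is a morphism $f\colon Y=\Spec S\to X$, where $S$ is the normalization of $R$ in a finite separable field extension $L/K$, which is \'etale over $U$ and tamely ramified over $\p$. The last condition means that each prime over $\p$ has separable residue extension and ramification index prime to $p$. These are the connected objects of the Galois category $\mathsf{Rev}^P(X^\circ)$; see \cite[\S2]{GM71}. We write $\pi=\pi_1^{\mathrm t,P}(X^\circ)$ for its fundamental group, and $G=\pi^P_{1,\text{\'et}}(X^\circ)$ for the quotient classifying the covers that are \'etale over $\p$.
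\end{setup}

\begin{terminology}
Following \cite{CS23}, call $(X,P)$ a \emph{pure pair} in two cases: $p>0$ and $(X,P)$ is purely $F$-regular; or $p=0$ and $(X,P+\Delta)$ is purely log terminal for some $\Q$-divisor $\Delta\geq0$ with $\lfloor\Delta\rfloor=0$. The definitions are recalled in Section~\ref{sec.prelim}.
\end{terminology}

\begin{theoremA}[Theorems \ref{thm.main} and \ref{thm.zero}; {\cite[Theorem A]{CS23}}]
Let $(X,P)$ be a pure pair and $f\colon Y\to X$ a tame cover. Then $Q=f^{-1}(P)_{\mathrm{red}}$ is a prime divisor and $(Y,Q)$ is a pure pair.
\end{theoremA}

For $p>0$, the proof in \cite[\S4.2]{CS23} has several stages. It applies the Schwede--Tucker criterion \cite{ST14} to pull back a Cartier algebra, proves that the trace is surjective, invokes the transformation rule for splitting primes from \cite{CS19}, and compares the primes over $\p$ in a Galois closure. Pure $F$-regularity then comes from a second transformation rule, for adjoint ideals. A remark there gives another proof, using the latter rule and the normality of minimal centers of $F$-purity. Carvajal-Rojas and Fayolle \cite{CF23} later developed a general theory of centers of $F$-purity in tame covers.

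Our proof uses none of these results. Let $J$ be the ideal of $Q$. Tameness says that $J$ is dual to $S$ under the trace form, with values in $\p$. Given $c\in S\smallsetminus J$, this duality produces one $p^{-e}$-linear map which preserves $J$ and sends $c$ to an element of trace $1$. Such an element is a unit. Primality of $J$, pure $F$-regularity and surjectivity of the trace all follow at once. The whole argument consists of Lemma~\ref{lem.trace} and \S\ref{sec.irr}.

The ingredients have precedents. The map just mentioned is the transpose of Schwede and Tucker \cite{ST14}. Speyer \cite{Spe20} used the trace to show that $\sqrt{\p S}$ is compatible with a Frobenius splitting in covers of degree less than $p$. The duality appears as a hypothesis in \cite[Theorem 5.12]{CS19} and, in essence, as the definition of tameness in \cite{CF23}, which is the work closest to ours. The primality step is a variant of the proof that splitting primes are prime \cite{AE05}. Our contribution is to combine these ideas so that the surrounding theory is not needed. For $p=0$ we give the classical Koll\'ar--Shokurov argument and claim no novelty.

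We next turn to the fundamental group. When $G$ is finite, let $\tilde X\to X$ be the cover with group $G$ and let $\tilde P$ be the preimage of $P$. Let $\tilde N$ be the set of positive integers $n$ prime to $p$ such that $\tilde P=nD$ in $\Cl\tilde X$ for some divisor $D$ which is Cartier over $U$.

\begin{theoremB}[Theorem \ref{thm.formal} and Corollary \ref{cor.B}]
Let $(X,P)$ be a pure pair with $p>0$. Then $G$ is finite, and its order is prime to $p$ and at most $\min\{1/r(R,P),1/s(R)\}$. Here $r(R,P)$ is the splitting ratio and $s(R)$ is the $F$-signature. Moreover, there is a central extension
\begin{equation}\label{eq.ses}
0\to\varprojlim_{n\in\tilde N}\Z/n\Z\to\pi\to G\to1,
\end{equation}
and hence an exact sequence $\hat\Z^{(p)}\to\pi\to G\to1$. The following hold.
\begin{enumerate}[(a)]
\item If $P\in\Cl X$ is torsion, then $\hat\Z^{(p)}\to\pi$ is injective. If its order is prime to $p$, then \eqref{eq.ses} splits if and only if $P=0$ in $\Cl X$.
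\item In general, \eqref{eq.ses} splits if and only if for each $n\in\tilde N$ there is a divisor $D_n$ on $X$, Cartier on $U$, with $P=nD_n$ in $\Cl X$. One can then arrange that $mD_{mn}=D_n$ in $\Cl X$ whenever $mn\in\tilde N$.
\end{enumerate}
\end{theoremB}

\begin{remark}
This differs from \cite[Theorem B]{CS23} in two ways. Injectivity in (a) is obtained for torsion of any order. More importantly, for nontorsion $P$ that theorem uses a set $N^P(X^\circ)$, defined in terms of $\Cl X$, in place of $\tilde N$. In that form the statement is false; see Example~\ref{ex.quaternion}. Remark~\ref{rem.NP} says exactly when the two sets agree.
\end{remark}

\begin{theoremC}[Section \ref{sec.zero}]
Let $(X,P)$ be a pure pair with $p=0$, and suppose that $G$ is finite. Then the central extension \eqref{eq.ses} and statements \textup{(a)} and \textup{(b)} hold, with $\hat\Z$ in place of $\hat\Z^{(p)}$.
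\end{theoremC}

For germs of complex varieties, \cite[\S5]{CS23} shows that $G$ is finite, and that the kernel in \eqref{eq.ses} is finite for nontorsion $P$, using \cite{BGO17} and \cite{BF84}. We do not reprove these two finiteness statements, and Theorems A, B and D do not depend on them.

\subsection{Abhyankar's lemma}
On a regular ambient space we recover \cite[Theorem D]{CS23}.

\begin{theoremD}[Corollary \ref{cor.abh}]
If $(X,P)$ is a pure pair with $R$ regular and $\p=(t)$, then every tame cover has the form $\Spec R[T]/(T^n-t)\to X$ with $n$ prime to $p$.
\end{theoremD}

\begin{convention}
If $p>0$, then $R$ is $F$-finite and $q=p^e$. If $p=0$, then $R$ is excellent and has a dualizing complex, as does any strict henselization of a variety, and the condition ``prime to $p$'' is empty. Statements of \cite{CS23} are quoted from its arXiv version.
\end{convention}

\section{Preliminaries on pure pairs and traces}\label{sec.prelim}

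\subsection{Pure $F$-regularity}
Let $p>0$. An additive map $\varphi\colon R\to R$ is \emph{$p^{-e}$-linear} if $\varphi(a^qb)=a\varphi(b)$ for all $a,b\in R$. It extends to $K$ by $\varphi(b/a^q)=\varphi(b)/a$. The pair $(X,P)$ is \emph{purely $F$-regular} if
\begin{quote}
for each $c\in R\smallsetminus\p$ there are $e>0$ and a $p^{-e}$-linear map $\varphi\colon R\to R$ such that $\varphi(\p)\subset\p$ and $\varphi(c)$ is a unit.
\end{quote}
After rescaling we may take $\varphi(c)=1$. This spells out the definition in \cite{CS23}, which asks that $\p$ be the splitting prime of the maps preserving $\p$.

The two invariants in Theorem B are defined as follows. For $\fa\in\{0,\p\}$, let $I_e(R,\fa)$ be the set of $x\in R$ such that $\varphi(x)\in\m$ for all $p^{-e}$-linear maps $\varphi$ preserving $\fa$. It is an ideal containing $\fa+\m^{[q]}$. Put
\[
\rho(R,\fa)=\lim_{e\to\infty}\frac{\ell\bigl(R/I_e(R,\fa)\bigr)}{q^{\dim R/\fa}},
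\qquad s(R)=\rho(R,0),\qquad r(R,P)=\rho(R,\p).
\]
For a purely $F$-regular pair, both limits exist and lie in $[0,1]$, and $r(R,P)>0$ \cite[\S\S3--4]{BST12}. These facts are used only in \S\ref{sec.bound}.

\subsection{Purely log terminal pairs}
Let $p=0$. The pair $(X,P+\Delta)$ is \emph{purely log terminal} (PLT) if $K_X+P+\Delta$ is $\Q$-Cartier, the coefficients of $P+\Delta$ lie in $[0,1]$, and every exceptional divisor over $X$ has discrepancy greater than $-1$. In particular, $P$ is not a component of $\Delta$.

\subsection{The trace of a tame cover}
Fix a tame cover. Write $d=[L:K]$, $\Tr=\Tr_{L/K}$ and $J=\sqrt{\p S}$. As $R$ is henselian, the finite $R$-algebra $S$ is local; let $\n$ be its maximal ideal. By going-down, $J$ is the intersection of the primes over $\p$, and these have height $1$.

\begin{lemma}\label{lem.trace}
For every tame cover:
\begin{enumerate}[(a)]
\item $\Tr(x)\equiv dx \pmod{\n}$ for all $x\in S$;
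\item $J=\{y\in L\mid \Tr(yS)\subset\p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The normalization of $R$ in a normal closure of $L/K$ is local, and its residue field is purely inseparable over $k$. So all conjugates of $x$ have the same residue class, and $\Tr(x)$ is a sum of $d$ of them.

(b) Both $\p$ and $J$ are the intersections of their localizations at the height-$1$ primes $\fr$ of $R$, so we may localize at such a prime. If $t$ generates $\p R_\fr$, the right side becomes $t\mathfrak D^{-1}$, where $\mathfrak D$ is the different of $S_\fr/R_\fr$. By Dedekind's formula \cite[III, \S6, Proposition 13]{Ser79}, $\mathfrak D$ has order $\epsilon-1$ at a tame prime of ramification index $\epsilon$. Hence $t\mathfrak D^{-1}=S_\fr$ if $\fr\neq\p$. If $\fr=\p$, it has order $\epsilon-(\epsilon-1)=1$ at every maximal ideal of $S_\p$.
\end{proof}

\section{Digression on local tame fundamental groups}

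Throughout this section we assume that every tame cover has exactly one prime over $\p$. Theorem A will show that pure pairs have this property; its proof does not use this section.

\subsection{Inertia and Kummer theory}
Write $\pi=\Gal(\Omega/K)$, where $\Omega\subset K^{\mathrm{sep}}$ is the union of the function fields of the tame covers. The valuation $v=v_P$ has a unique extension to $\Omega$. So $\pi$ is its decomposition group, the inertia group $I$ is normal in $\pi$, and $\pi/I=G$.

By Hensel's lemma, $R$ contains primitive roots of unity $\zeta_n$ with $\zeta_{mn}^m=\zeta_n$ for all $m,n$ prime to $p$. We recall the structure of tame inertia \cite[IV, \S2]{Ser79}. The group $I$ is a quotient of $\hat\Z^{(p)}$, and the image $\gamma$ of $1$ satisfies
\begin{equation}\label{eq.gamma}
\gamma(\kappa^{1/n})=\zeta_n^{v(\kappa)}\kappa^{1/n}
\quad\text{whenever $\kappa\in K^\times$ and $\kappa^{1/n}\in\Omega$.}
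\end{equation}
The decomposition group acts on $I$ through its action on roots of unity. These lie in $K$, so $I$ is central in $\pi$.

Let $\Lambda\subset\Cl X$ be the subgroup of classes that are Cartier on $U$. It contains $P$. All characters below are continuous.

\begin{lemma}\label{lem.kummer}
Let $n$ be prime to $p$ and $a\in\Z$. There is a character $\chi\colon\pi\to\mu_n$ with $\chi(\gamma)=\zeta_n^a$ if and only if $aP\in n\Lambda$.
\end{lemma}

\begin{proof}
By Kummer theory, the $\mu_n$-valued characters of $\Gal(K^{\mathrm{sep}}/K)$ are the maps $\chi_\kappa(\sigma)=\sigma(\kappa^{1/n})/\kappa^{1/n}$ with $\kappa\in K^\times/(K^\times)^n$. The extension $K(\kappa^{1/n})$ is tame over $\p$. It is \'etale over $U$ if and only if $\kappa$ is, locally on $U$, a unit times an $n$-th power in $K$ \cite[III, \S4]{Mil80}. Thus $\chi_\kappa$ factors through $\pi$ exactly when
\begin{equation}\label{eq.div}
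\Div\kappa=v(\kappa)P-nD\quad\text{with $D|_U$ Cartier.}
\end{equation}
In that case $\chi_\kappa(\gamma)=\zeta_n^{v(\kappa)}$ by \eqref{eq.gamma}. Since $P\in\Lambda$, such a $\kappa$ exists with $v(\kappa)\equiv a\pmod n$ if and only if $aP\in n\Lambda$.
\end{proof}

\subsection{The formal theorem}

\begin{theorem}\label{thm.formal}
Suppose that $G$ is finite of order prime to $p$. Then there is a central extension \eqref{eq.ses}, and statements \textup{(a)} and \textup{(b)} of Theorem B hold.
\end{theorem}

\begin{proof}
The cover $\tilde X\to X$ is \'etale over $U$ and over $\p$. So $(\tilde X,\tilde P)$ has tame fundamental group $I$, with the same inertia generator $\gamma$. By Lemma~\ref{lem.kummer} for this pair, $n\in\tilde N$ if and only if $I$ has a character with $\gamma\mapsto\zeta_n$. Hence $\tilde N$ is the set of orders of the finite quotients of the procyclic group $I$, which gives \eqref{eq.ses}. As $I$ is central, \eqref{eq.ses} splits if and only if $\pi$ retracts onto $I$, and then $\pi\cong I\times G$.

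(a) Let $mP=\Div g$ with $m>0$. By Lemma~\ref{lem.kummer}, for every $n$ prime to $p$ there is a character of $\pi$ with $\gamma\mapsto\zeta_n^m$. So the kernel of $\hat\Z^{(p)}\to I$ is killed by $m$, and is therefore zero.

If $P=0$ in $\Cl X$, the sequence splits by (b), proved below. Conversely, suppose that $\pi\cong I\times G$ and that $m$ is prime to $p$. Take $n=m|G|$ and the character $\chi_g\colon\pi\to\mu_n$. Its $|G|$-th power is trivial on $G$, and also on $\gamma$ because $\chi_g(\gamma)=\zeta_n^m$. Therefore $h=(g^{1/n})^{|G|}$ lies in $K$. Since $h^m=g$, we get $P=\Div h$.

(b) For $n\in\tilde N$, let $C_n$ be the set of characters $\pi\to\mu_n$ with $\gamma\mapsto\zeta_n$. It is finite, since two of its members differ by a character of $G$. A retraction $\pi\to I$ is the same as a family $\chi_n\in C_n$ with $\chi_{mn}^m=\chi_n$. An inverse limit of nonempty finite sets is nonempty, so a retraction exists if and only if every $C_n$ is nonempty. By Lemma~\ref{lem.kummer}, this says that $P\in n\Lambda$ for all $n\in\tilde N$.

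Given such a family, write $\chi_n=\chi_{\kappa_n}$ with $v(\kappa_n)=1$, and $\Div\kappa_n=P-nD_n$ as in \eqref{eq.div}. Then $\kappa_{mn}/\kappa_n=h^n$ for some $h\in K$, so $D_n-mD_{mn}=\Div h$.
\end{proof}

\begin{remark}\label{rem.NP}
The set $N^P(X^\circ)$ of \cite{CS23} consists of the $n$ prime to $p$ such that $P-nD$ is torsion of order prime to $p$ for some $D\in\Lambda$. Equivalently, $mP\in mn\Lambda$ for some $m$ prime to $p$. By Lemma~\ref{lem.kummer}, this says that some character of $\pi$ of order prime to $p$ sends $\gamma$ to $\zeta_n$. Hence $\varprojlim_{n\in N^P(X^\circ)}\Z/n\Z$ is the image of $I$ in the abelianization of $\pi$. It follows that $N^P(X^\circ)\subset\tilde N$, with equality if and only if $I$ meets the closed commutator subgroup of $\pi$ trivially. For instance, equality holds if \eqref{eq.ses} splits or if $G$ is cyclic.
\end{remark}

\begin{corollary}\label{cor.abh}
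If $R$ is regular and $\p=(t)$, then every tame cover is given by $R[T]/(T^n-t)$ for some $n$ prime to $p$.
\end{corollary}

\begin{proof}
Purity of the branch locus gives $G=1$. So $\pi$ is a quotient of $\hat\Z^{(p)}$, and $K(t^{1/n})$ is the only subextension of $\Omega/K$ of degree $n$. The ring $R[T]/(T^n-t)$ is a hypersurface, \'etale away from $P$ and Eisenstein at $\p$. It is therefore normal by Serre's criterion.
\end{proof}

\section{Tame fundamental groups: Positive characteristic}

In this section $p>0$.

\subsection{Irreducibility}\label{sec.irr}
Fix a tame cover and a $p^{-e}$-linear map $\varphi\colon R\to R$. For $y\in L$, the function $x\mapsto\varphi(\Tr(x^qy))$ on $L$ is $K$-linear. The trace form is nondegenerate, so there is a unique $\psi(y)\in L$ with
\begin{equation}\label{eq.psi}
\Tr\bigl(x\psi(y)\bigr)=\varphi\bigl(\Tr(x^qy)\bigr)\quad\text{for all }x\in L.
\end{equation}
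By uniqueness, $\psi\colon L\to L$ is $p^{-e}$-linear. We call it the \emph{transpose} of $\varphi$.

\begin{lemma}\label{lem.transpose}
If $\varphi(\p)\subset\p$, then $\psi(J)\subset J$ and $\psi(S)\subset S$.
\end{lemma}

\begin{proof}
For $y\in J$ we have $\Tr(S\psi(y))\subset\varphi(\Tr(J))\subset\p$, so $\psi(y)\in J$ by Lemma~\ref{lem.trace}(b). For $y\in S$ it follows that $J\psi(y)\subset\psi(J)\subset J$. Hence $\psi(y)$ is integral over $S$ and so lies in $S$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $(X,P)$ be purely $F$-regular and let $Y\to X$ be a tame cover. Then $J$ is prime and $(Y,V(J))$ is purely $F$-regular. Moreover, $\Tr(S)=R$, the degree $d$ is prime to $p$, and $S/\n=k$.
\end{theorem}

\begin{proof}
Let $c\in S\smallsetminus J$. By Lemma~\ref{lem.trace}(b) there is $s\in S$ with $\Tr(sc)\notin\p$. Choose $\varphi$ preserving $\p$ with $\varphi(\Tr(sc))=1$, and let $\psi$ be its transpose. Then $u=\psi(sc)$ lies in $S$, and $\Tr(u)=1$ by \eqref{eq.psi}. Lemma~\ref{lem.trace}(a) gives $du\equiv1\pmod\n$, so $u$ is a unit.

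If $c'\in S$ and $cc'\in J$, then $c'u=\psi(sc\,c'^q)\in J$, and so $c'\in J$. Thus $J$ is prime. The map $y\mapsto\psi(sy)$ preserves $S$ and $J$ and sends $c$ to a unit. Thus $(Y,V(J))$ is purely $F$-regular.

Finally, $\Tr(u)=1$ gives $\Tr(S)=R$, and $du\equiv1$ gives $p\nmid d$. Every $x\in S$ is then congruent to $d^{-1}\Tr(x)\in R$ modulo $\n$.
\end{proof}

\subsection{Covers that are \'etale over $P$}\label{sec.bound}
The next bound follows from the transformation rules of \cite{CST18,CS19}. Only an inequality is needed, and a length comparison of the kind usual in Hilbert--Kunz theory gives it for both invariants together.

\begin{proposition}\label{prop.bound}
Let $(X,P)$ be purely $F$-regular. If a tame cover of degree $d$ is \'etale over $\p$, then $d\cdot r(R,P)\leq1$ and $d\cdot s(R)\leq1$.
\end{proposition}

\begin{proof}
Let $(\fa,\fb)$ be $(\p,J)$ or $(0,0)$, and put $\delta=\dim R/\fa=\dim S/\fb$. If $\varphi$ preserves $\fa$, then its transpose $\psi$ preserves $S$ and $\fb$. For $\fa=\p$ this is Lemma~\ref{lem.transpose}. For $\fa=0$ it follows from \eqref{eq.psi}, because the different is trivial and so $S=\{y\in L\mid\Tr(yS)\subset R\}$. For $y\in I_e(S,\fb)$, Lemma~\ref{lem.trace}(a) now gives $\varphi(\Tr y)=\Tr(\psi(y))\in\m$. That is,
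\[
\Tr\bigl(I_e(S,\fb)\bigr)\subset I_e(R,\fa).
\]

Choose $x_1,\dots,x_d\in S$ forming an $R_\p$-basis of $S_\p$. Since the cover is \'etale over $\p$, the discriminant $c=\det(\Tr(x_ix_j))$ is not in $\p$. Consider the $R$-linear map
\[
S/I_e(S,\fb)\to\bigl(R/I_e(R,\fa)\bigr)^{\oplus d},\qquad y\mapsto\bigl(\Tr(x_iy)\bigr)_i .
\]
Its cokernel is generated by $d$ elements and killed by $\fa+cR+\m^{[q]}$. As $\dim R/(\fa+cR)<\delta$, the cokernel has length $O(q^{\delta-1})$. Lengths over $R$ and $S$ agree, because $S/\n=k$. Dividing by $q^\delta$ and letting $e\to\infty$ gives $d\cdot\rho(R,\fa)\leq\rho(S,\fb)\leq1$.
\end{proof}

\begin{corollary}\label{cor.B}
Theorem B holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.main} and Proposition~\ref{prop.bound}, every finite quotient of $G$ has order prime to $p$ and at most $\min\{1/r(R,P),1/s(R)\}<\infty$. So $G$ is finite and has the same properties. Now apply Theorem~\ref{thm.formal}.
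\end{proof}

\subsection{A quaternion cover}
We show that $\tilde N$ cannot be replaced by $N^P(X^\circ)$ in Theorem B. The example is a finite quotient of a determinantal pair studied in \cite[\S2.1]{CS23}.

\begin{example}\label{ex.quaternion}
Let $k$ be algebraically closed of odd characteristic, and put $T=k[[x_0,x_1,x_2,y_1,y_2]]$. Let $S=k[[x_iy_j]]\subset T$ be the completed cone over $\mathbb P^2\times\mathbb P^1$, and let $Q$ be the prime divisor defined by $\q=x_0T\cap S=(x_0y_1,x_0y_2)$.

The quaternion group $H\subset\mathrm{SL}_2(k)$ of order $8$ acts on $T$ by fixing $x_0$ and acting on each of $(x_1,x_2)$ and $(y_1,y_2)$ in the standard way. Its central element $z=-1$ is a commutator and lies in every nontrivial subgroup. Put $R=S^H$, $\p=\q\cap R$ and $Z=\{\m\}$.

\emph{The map $f\colon\Spec S\to\Spec R$ is a tame cover with $f^*P=2Q$.} The element $z$ negates the $x_0y_j$ and fixes the other $x_iy_j$. Its fixed locus is therefore $Q$, and $H$ acts freely away from $Q$. An element of order $4$ has eigenvalues $1,1,-1,-1$ on the span of the $x_iy_j$ with $i\geq1$, so it acts nontrivially on $S/\q$. Hence the inertia group at $\q$ is $\langle z\rangle$. In particular, $I\neq1$.

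\emph{The pair $(X,P)$ is purely $F$-regular.} Discarding the monomials not in $S$ and then averaging over $H$ gives an $R$-linear retraction $\theta\colon T\to R$. It preserves constant terms and maps $x_0T$ into $\p$. An element $c\in R\smallsetminus\p$ involves some monomial $w$ not divisible by $x_0$. Take $q$ larger than the exponents of $w$. Let $\Phi\colon T\to T$ be the $q$-th root of the coordinate at $w$ in the monomial basis of $T$ over $T^q$. Then $\Phi$ preserves $x_0T$ and $\Phi(c)$ is a unit. So $\theta\circ\Phi|_R$ preserves $\p$ and sends $c$ to a unit.

\emph{The group $\Cl S$ is infinite cyclic, generated by $Q$.} The blowup $W$ of the closed point is regular, with exceptional divisor $E=\mathbb P^2\times\mathbb P^1$ and conormal bundle $\sO(1,1)$. Since $H^1(E,\sO(n,n))=0$ for $n>0$, the theorem on formal functions shows that $\Pic W\to\Pic E=\Z^2$ is injective. Hence $\Cl S=\Pic W/\Z E$ embeds in $\Z^2/\Z(1,1)$, and $Q$ maps to the generator $(1,0)$. It follows that $P$ is not torsion in $\Cl R$.

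\emph{We have $N^P(X^\circ)=\{1\}$.} Suppose that $P-nD$ is torsion with $n>1$. Then $2Q=nf^*D$ in $\Cl S$, so $n=2$ and $f^*D-Q=\Div g$ for some $g\in L$. The fractional ideal $gS$ is $H$-stable, and the commutator $z$ acts trivially on the line $gS/g\n$. Replacing $g$ by the generator $g+z(g)$ of $gS$, we may assume that $z$ fixes $g$. As $L/L^{\langle z\rangle}$ is ramified at $\q$, the order of $g$ along $Q$ is even. But the coefficient of $Q$ in $f^*D-Q$ is odd, a contradiction.

The formula in \cite[Theorem B]{CS23} would thus give $\pi\cong G$, whereas $I\neq1$. The step of its proof that fails here is the equality $N^P(X^\circ)=N^{\tilde P}(\tilde X^\circ)$ in \cite[\S3.4]{CS23}.
\end{example}

\section{Tame fundamental groups: Characteristic zero}\label{sec.zero}

Let $p=0$. We follow the usual proof of the connectedness theorem \cite[\S5.4]{KM98}, working directly over $S$. This is possible by the following case of relative Kawamata--Viehweg vanishing \cite[Theorem A]{Mur}.

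\begin{quote}
Let $g\colon W\to Y$ be a proper birational morphism of integral noetherian $\Q$-schemes, where $W$ is regular and $Y$ has a dualizing complex. Let $N$ be a divisor with $N\sim_\Q K_W+\Theta+M$, where $M$ is $g$-nef and $\Theta\geq0$ has simple normal crossing support and $\lfloor\Theta\rfloor=0$. Then $R^1g_*\sO_W(N)=0$.
\end{quote}

\begin{theorem}\label{thm.zero}
Let $(X,P+\Delta)$ be PLT with $\lfloor\Delta\rfloor=0$, and let $f\colon Y\to X$ be a tame cover. Then $Q=f^{-1}(P)_{\mathrm{red}}$ is prime, $\lfloor f^*\Delta\rfloor=0$, and $(Y,Q+f^*\Delta)$ is PLT.
\end{theorem}

\begin{proof}
The cover is unramified over the components of $\Delta$, so $\lfloor f^*\Delta\rfloor=0$. Dedekind's formula gives
\[
K_Y+Q+f^*\Delta=f^*(K_X+P+\Delta).
\]
Each exceptional divisor $E'$ over $Y$ lies over an exceptional divisor $E$ over $X$, with some ramification index $\epsilon$. The same formula, applied to these two valuations, shows that their discrepancies satisfy $a(E')+1=\epsilon\,(a(E)+1)>0$; see \cite[2.41--2.43]{Kol13}. So $(Y,Q+f^*\Delta)$ is PLT.

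Take a log resolution $g\colon W\to Y$ of this pair. Let $Q'=\sum_iQ_i'$ be the strict transform of $Q$, and write
\[
K_W+Q'+B=g^*(K_Y+Q+f^*\Delta).
\]
The $Q_i'$ are pairwise disjoint, since blowing up a component of $Q_i'\cap Q_j'$ would give an exceptional divisor of discrepancy $-1$. The coefficients of $B$ are less than $1$, and only exceptional divisors have negative coefficients. So $A=-\lfloor B\rfloor$ is effective and exceptional, and $H^0(W,\sO_W(A))=S$. Moreover,
\[
A-Q'=K_W+\{B\}-g^*(K_Y+Q+f^*\Delta).
\]
By the vanishing theorem, the restriction map
\[
S\to\bigoplus_iH^0\bigl(Q_i',\sO_W(A)|_{Q_i'}\bigr)
\]
is surjective. Every summand is nonzero, because $A$ is effective and contains no $Q_i'$. A cyclic module over a local ring is indecomposable, so there is only one summand.
\end{proof}

This completes the proof of Theorem A. Theorem C now follows from Theorem~\ref{thm.formal}, and Theorem D, in every characteristic, from Corollary~\ref{cor.abh}.

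\end{document}
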